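\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cone}{\mathcal H}
\newcommand{\RR}{\mathbb R}
\newcommand{\bP}{\mathbf P}

\title{Higher almost rigid modules over gentle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every gentle algebra and every $k\ge1$ we define $k$-almost rigid modules by a nilpotence condition on their endomorphisms. The case $k=1$ gives the almost rigid modules of Barnard, Coelho Sim\~oes, Gunawan and Schiffler. In Dynkin type $\mathbb A$, the maximal $k$-almost rigid modules are the $k$-triangulations of a polygon.

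We prove that every $k$-almost rigid module can be completed to a maximal one, that all maximal ones have the same explicit number of indecomposable summands, and that an almost complete one has at most two complements. There is no assumption on the representation type. The proof uses a polyhedral cone built from the RSK correspondence, and a surgery that replaces a band by a long string.

We also address the question of the same authors on the numbers $\sum_{i\le m}\dim\Ext^i(S,S)$. In general no module has this many non-isomorphic summands, but these numbers do count the members of maximal families of string complexes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Almost rigid modules}
Almost rigidity allows non-split extensions between the indecomposable summands of a module, provided that their middle terms are indecomposable. It was introduced in \cite{BGMS} to realize triangulations of polygons and Cambrian lattices in module categories of type $\mathbb A$; see also \cite{BHRS}. Barnard, Coelho Sim\~oes, Gunawan and Schiffler \cite{BCGS} extended the theory to every gentle algebra $A=\Bbbk Q/I$. They identified the maximal almost rigid modules with certain triangulations of a surface, and showed that each has $|Q_0|+|Q_1|$ summands.

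Their paper points to two further problems. One is mutation. The other is to find higher classes of almost rigid modules for which the number of summands is again an invariant of the algebra. As a candidate for the invariant they suggest $\sum_{i\le m}\dim\Ext^i(S,S)$, where $S$ is the sum of the simple modules \cite[Question 5.6]{BCGS}.

\subsection{Multitriangulations}
Triangulations of polygons have a well-known higher version. A \emph{$k$-triangulation} of a convex $n$-gon is a maximal set of edges without $k+1$ pairwise crossing ones. Nakamigawa \cite{Nak} and Dress, Koolen and Moulton \cite{DKM} proved that all $k$-triangulations have $k(2n-2k-1)$ edges when $n\ge 2k+1$. The theory was developed further by Jonsson \cite{Jon}, Krattenthaler \cite{Kra}, Rubey \cite{Rub}, and Pilaud and Santos \cite{PS}. On other surfaces, it is already difficult to show that maximal sets have equal size. The case $k=2$ on the half-cylinder was settled in \cite{STYZ}.

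In another direction, the case $k=1$ has been extended to flow polytopes \cite{DKK}, to non-kissing complexes of gentle algebras \cite{PPP}, and to their common generalization by Berggren \cite{Ber}. In this paper we develop the theory for all $k$ and all gentle algebras at once.

\subsection{Main results}
Let $A=\Bbbk Q/I$ be a finite dimensional gentle algebra over an algebraically closed field. The ends of the arrows at a vertex $i$ can be distributed over two \emph{sides} $i^+,i^-$ as follows. Each side has at most one incoming and at most one outgoing arrow. An incoming $\alpha$ and an outgoing $\beta$ lie on the same side exactly when $\alpha\beta\in I$. For a side $\sigma$ with incoming arrow $\alpha$ and outgoing arrow $\beta$, and a module $M$, put
\[
H_\sigma(M)=\ker M_\beta/\im M_\alpha ,
\]
where a missing arrow acts as zero. Each $H_\sigma$ is a functor.

\begin{definition}\label{def:main}
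A morphism $f$ is an \emph{overlap morphism} if $H_\sigma(f)=0$ for all sides $\sigma$. A basic module $T$ is \emph{$k$-almost rigid} if every composition of $k$ overlap endomorphisms of $T$ is zero. It is \emph{maximal} if it is not a proper summand of a $k$-almost rigid module.
\end{definition}

For $k=1$ this agrees with \cite{BCGS}, by Proposition~\ref{prop:dictionary}. Let $w_\sigma$ be the number, possibly infinite, of strings that leave the vertex of $\sigma$ through $\sigma$, including the trivial string. Put $\rho_\sigma=\min(k,w_\sigma)$. For an arrow $\alpha$, let $\alpha'$ and $\alpha''$ be the sides opposite to its two ends. Define
\begin{equation}\label{eq:rkA}
r_k(A)=\sum_{\alpha\in Q_1}\rho_{\alpha'}\rho_{\alpha''}
+\sum_{i\in Q_0}\bigl(\rho_{i^+}+\rho_{i^-}-\rho_{i^+}\rho_{i^-}\bigr).
\end{equation}
Thus $r_1(A)=|Q_0|+|Q_1|$. If $w_\sigma\ge k$ for all $\sigma$, then
\[
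r_k(A)=2k|Q_0|+k^2\bigl(|Q_1|-|Q_0|\bigr).
\]

\begin{theorem}\label{thm:A}
Let $A$ be a gentle algebra and $k\ge1$. Every $k$-almost rigid $A$-module is a summand of a maximal one. Every maximal $k$-almost rigid $A$-module has exactly $r_k(A)$ indecomposable summands.
\end{theorem}

This contains \cite[Corollary 1.3]{BCGS} and the theorem of \cite{Nak,DKM}. It also gives the number of arcs in a $k$-triangulation of an annulus, see Section~\ref{sec:examples}. The next result concerns mutation.

\begin{theorem}\label{thm:B}
\textup{(a)} A $k$-almost rigid module with $r_k(A)-1$ summands has one or two completions to a maximal one.

\textup{(b)} If $A$ is representation-finite, then the simplicial complex of $k$-almost rigid modules is a piecewise linear ball. In particular, any two maximal ones are related by a sequence of mutations.
\end{theorem}

Finally we return to the numbers $\sum_{i\le m}\dim\Ext^i(S,S)$. The algebra $\Bbbk(1\to2\to3)/\mathrm{rad}^2$ has five indecomposable modules, while the sum for $m=2$ is six. So these numbers cannot count summands of basic modules in general, and one has to pass to complexes. In Section~\ref{sec:ext} we define \emph{$m$-strings}. They describe the string complexes obtained by gluing simple modules along extensions of degree at most $m$.

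\begin{theorem}\label{thm:C}
For $m\ge1$, every maximal noncrossing set of $m$-strings of $A$ has exactly $\sum_{i=0}^m\dim\Ext^i(S,S)$ elements.
\end{theorem}

All three theorems follow from one statement on framed graphs, Theorem~\ref{thm:graph}, whose proof has two steps.

First we construct a convex polyhedral cone whose lattice points encode families of strings and bands without $k+1$ mutually crossing members. The use of the RSK correspondence to control chains comes from \cite{Stu,Kra,Rub}. The cone is glued from Littlewood--Richardson data, as with the hives of \cite{KT,GS}. For $k=1$ it is the cone of flows of \cite{DKK,Ber}, and Theorem~\ref{thm:C} is close to the results of \cite{Ber}.

Convexity shows that a family with too few strings can be enlarged by a string \emph{or a band}. The second step shows that a band can always be traded for a string. For $k=1$ this follows from Bongartz completion. For general $k$ it is the main difficulty, and it is what the representation-infinite case requires.

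\subsection{Future directions}
We do not prove that the mutation graph is connected when $A$ is representation-infinite. It would also be interesting to know whether it has an orientation that generalizes the Cambrian lattices.

\subsection{Structure of the article}
Section~\ref{sec:graphs} translates Definition~\ref{def:main} into the language of framed graphs and constructs one maximal module explicitly. The cone is built in Section~\ref{sec:cone}, and bands are treated in Section~\ref{sec:bands}. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:C} in Section~\ref{sec:ext}. Section~\ref{sec:examples} contains examples.

\section{Framed graphs and gentle algebras}\label{sec:graphs}

\subsection{Framed graphs}
The following objects are essentially the framed turbulence charts of \cite{Ber}.

A \emph{framed graph} $\Gamma$ has finitely many \emph{nodes}. Each node $v$ has two opposite \emph{sides} $v^+,v^-$, and each side is a finite, nonempty, totally ordered set of \emph{half-edges}. Some half-edges are matched in pairs $\{h,h'\}$ with $h\ne h'$, called \emph{edges}. The others are \emph{stops}. We write $\bar\sigma$ for the side opposite to $\sigma$, and $\bar h$ for the side opposite to the one containing $h$.

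A \emph{ray} at $\sigma$ is a sequence of half-edges $h_1h_2\cdots$ with $h_1\in\sigma$ and $h_{j+1}\in\overline{h_j'}$. It ends if and only if it reaches a stop. The rays at $\sigma$ are ordered lexicographically. Let $W_\sigma$ be the set of finite ones. We always assume:
\begin{enumerate}
\item[(F1)] At each side, the lowest ray and the highest ray are finite.
\item[(F2)] If the highest half-edge $h$ of a side is not a stop, then $h'$ is the lowest half-edge of its side.
\end{enumerate}

A \emph{point} $z$ at a node consists of a ray $z_d$ at each of its two sides $d$. For points at the same node, $w\le z$ means that $w_d\le z_d$ for both sides, and $w<z$ means that \emph{both} inequalities are strict. A \emph{chain} is a set of points at one node that is totally ordered by $<$.

Suppose $z_d=hy$ for an edge $\{h,h'\}$, and let $x$ be the other ray of $z$. The \emph{shift} of $z$ in direction $d$ is the point at the node of $h'$ with rays $h'x$ and $y$. We keep the letter $d$ for the side of $y$, so that shifts can be repeated. Shifting two points along the same edge preserves all inequalities between their rays.

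A \emph{leaf} is the set of all points obtained from one point by shifts. A \emph{route} is a leaf with finite rays. A \emph{band} is a leaf with finitely many points and infinite rays. Such a leaf is periodic, and each of its points is determined by either one of its rays. No leaf, read as a walk, coincides with its own reverse. Indeed, a reflection of the walk would identify the two sides of a node or the two halves of an edge.

\begin{definition}
A set of routes and bands is \emph{$k$-noncrossing} if its points contain no chain with $k+1$ elements.
\end{definition}

Put $\rho_\sigma=\min(k,|W_\sigma|)$ and
\[
r_k(\Gamma)=\sum_{\text{edges }\{h,h'\}}\rho_{\bar h}\,\rho_{\overline{h'}}
+\sum_{\text{stops }h}\rho_{\bar h}-\sum_{\text{nodes }v}\rho_{v^+}\rho_{v^-}.
\]

\begin{theorem}\label{thm:graph}
Let $\Gamma$ be a framed graph satisfying \textup{(F1)} and \textup{(F2)}, and let $r=r_k(\Gamma)$.
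\begin{enumerate}
\item[(a)] A $k$-noncrossing set of routes has at most $r$ elements, with equality if and only if it is maximal.
\item[(b)] A $k$-noncrossing set of $r-1$ routes lies in at most two maximal ones.
\item[(c)] If $\Gamma$ has no bands and finitely many routes, then the $k$-noncrossing sets form a piecewise linear ball of dimension $r-1$.
\end{enumerate}
\end{theorem}

\subsection{The framed graph of a gentle algebra}
The nodes of $\Gamma(A)$ are the vertices of $Q$, with the sides described in the introduction. The edges are the arrows. We add one stop to each side, and order each side by
\[
\text{outgoing arrow}<\text{stop}<\text{incoming arrow},
\]
omitting what is absent. Condition (F2) is clear. Condition (F1) holds because the extreme rays follow direct or inverse strings, and $A$ is finite dimensional.

Two consecutive letters of a walk are allowed in a string exactly when they meet on opposite sides. Hence routes are strings up to inversion, and $|W_\sigma|=w_\sigma$. The points of a route index the standard basis of its string module. Moreover $r_k(\Gamma(A))=r_k(A)$.

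\begin{proposition}\label{prop:dictionary}
A basic module is $k$-almost rigid if and only if it is a sum of string modules whose routes form a $k$-noncrossing set. For $k=1$ these are the almost rigid modules of \cite{BCGS}.
\end{proposition}

\begin{proof}
Every indecomposable module is a string or a band module \cite{BR}. All $H_\sigma$ vanish on a band module, so its identity is an overlap morphism. Thus band modules cannot occur. For a string module, $H_\sigma$ has a basis given by the points whose ray at $\sigma$ is the stop.

Let $p\le q$ be points of two string modules $M$ and $N$. Shift them together in both directions for as long as they use the same edges. At each end of this common walk, $M$ stops or continues with an outgoing arrow, and $N$ stops or continues with an incoming arrow. So the common walk is a factor string of $M$ and a substring of $N$, and every such identification arises in this way. Let $f_{p,q}\colon M\to N$ send each shift of $p$ on the common walk to the corresponding shift of $q$, and send the other basis vectors to zero. By \cite{CB}, the distinct maps $f_{p,q}$ form a basis of $\operatorname{Hom}(M,N)$.

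The map $f_{p,q}$ is nonzero on $\bigoplus_\sigma H_\sigma$ exactly when $p$ and $q$ share a ray. The nonzero induced maps have disjoint supports as matrices. Therefore the overlap morphisms are spanned by the $f_{p,q}$ with $p<q$. These maps send basis vectors to basis vectors or to zero. So some composition of $k$ of them is nonzero exactly when there is a chain with $k+1$ elements.

Finally, the pairs $p<q$, up to simultaneous shift, are the overlaps that define the overlap extensions of \cite{CPS}. By \cite[Proposition 3.4]{BCGS}, a sum of string modules is almost rigid exactly when it has no overlap extensions.
\end{proof}

\subsection{The lowest family}
Let $\Gamma$ be any framed graph as above. A finite ray that is not the highest has an immediate successor. To find it, replace the last half-edge that is not highest on its side by the next one, and continue with the lowest ray. By (F1) the successor is finite. So the $\rho_\sigma$ lowest rays at $\sigma$ exist and are finite. We call them \emph{low}.

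Let $T_0$ be the set of routes all of whose points have at least one low ray. For $\Gamma(A)$ and $k=1$, the points with two low rays give the indecomposable projectives, so the next result extends \cite[Theorem 1.1(a)]{BCGS}.

\begin{proposition}\label{prop:low}
The set $T_0$ is the unique maximal $k$-noncrossing set that contains every route through a point with two low rays. It has $r_k(\Gamma)$ elements.
\end{proposition}

\begin{proof}
If $hy$ is low, then so is $y$. Orient a route and number its points $0,\dots,L$. Then the backward ray is low exactly at the positions $n\le a$, and the forward ray is low exactly at the positions $n\ge b$, for some $a\ge-1$ and $b\le L+1$. The route lies in $T_0$ if and only if $b\le a+1$. In particular, $T_0$ contains every route through a point with two low rays.

The top of a chain with $k+1$ elements has no low ray, so $T_0$ is $k$-noncrossing. A route outside $T_0$ has a point with no low ray. That point lies above a chain of $k$ points with two low rays. This proves the first statement.

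Call a point of the route \emph{good} if both its rays are low. Call a step $(n,n+1)$, with $-1\le n\le L$, \emph{good} if $n\le a$ and $n+1\ge b$. Here the steps $(-1,0)$ and $(L,L+1)$ are the two stops. The number of good steps minus the number of good points is $1$ if $b\le a+1$, and $0$ otherwise.

Now sum over all routes. There are $\rho_{\bar h}\rho_{\overline{h'}}$ good steps along an edge $\{h,h'\}$, there are $\rho_{\bar h}$ good steps at a stop $h$, and there are $\rho_{v^+}\rho_{v^-}$ good points at $v$. Hence $|T_0|=r_k(\Gamma)$.
\end{proof}

\section{A polyhedral cone}\label{sec:cone}

In this section, \emph{piecewise linear} means continuous, and linear with rational coefficients on each cone of a finite cover by rational polyhedral cones.

\subsection{Arrays}
Let $X,Y$ be finite totally ordered sets. An \emph{array} is a function $M\colon X\times Y\to\mathbb N$, viewed as a multiset of units. Let $y<y'$ be consecutive in $Y$. List the units in these two columns by increasing $x$, taking those of $y'$ first when $x$ is the same. Write an opening bracket for each unit of $y$ and a closing bracket for each unit of $y'$. The \emph{lowering operator} moves the unit of the last unmatched closing bracket from $y'$ to $y$, if there is one.

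These operators and their inverses are the \emph{$Y$-operators}. The $X$-operators are defined by transposition. An array is \emph{$Y$-tight} if no lowering $Y$-operator applies, that is, if
\begin{equation}\label{eq:tight}
\sum_{x'\le x}M(x',y')\le\sum_{x'<x}M(x',y)
\qquad\text{for all $x$ and all consecutive $y<y'$.}
\end{equation}
A \emph{tableau on $X$} is an array on $X\times\{1,2,\dots\}$ that is tight in the second variable. Its \emph{shape} is the partition formed by its column sums. This is the usual encoding of a semistandard tableau.

We use the following form of the RSK (Burge) correspondence, due to Danilov and Koshevoy \cite{DK} and van Leeuwen \cite{vL}.

\begin{theorem}\label{thm:rsk}
\begin{enumerate}
\item[(a)] The $X$-operators commute with the $Y$-operators, and do not affect whether they apply.
\item[(b)] The $Y$-operators connect $M$ to a unique $Y$-tight array, which is a tableau $P(M)$ on $X$. In the same way, the $X$-operators give a tableau $Q(M)$ on $Y$. The map $M\mapsto(P(M),Q(M))$ is a bijection onto the pairs of tableaux of equal shape. It is unaffected by adding unused letters to $X$ or $Y$.
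\item[(c)] The number of parts of the common shape is the largest size of a chain, strictly increasing in both variables, in the support of $M$.
\item[(d)] The maps $P$ and $Q$ extend to piecewise linear maps on arrays with nonnegative real entries.
\end{enumerate}
\end{theorem}

The inverse of the bijection in (b) is piecewise linear as well. Indeed, a piecewise linear map between rational cones that is bijective on lattice points is bijective on rational points. By density of rational points in rational polyhedra, it is then bijective. Note also that two tableaux on $X$ of equal shape are connected by $X$-operators, since both are connected to a diagonal array.

Now split $X$ into intervals $X_1<\dots<X_n$, and let $M_j$ be the \emph{block} of $M$ on $X_j\times Y$. By the bracket rule, a $Y$-operator acts on $M$ by acting as the same operator on one block.

The \emph{core} of $M$ is obtained by applying lowering $Y$-operators, and lowering operators inside the $X_j$, for as long as possible. We number its columns $1,2,\dots$, and likewise the rows of each block. The core is $Y$-tight, and its $j$th block is $X_j$-tight. Its column sums form the shape of $M$, and the row sums of its $j$th block form the shape of $M_j$.

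\begin{lemma}\label{lem:core}
Let $c$ be an array with these tightness properties, with column sums $\lambda$ and with row sums $\mu_j$ in the $j$th block. Let $P_j$ be tableaux on $X_j$ of shape $\mu_j$, and let $Q$ be a tableau on $Y$ of shape $\lambda$. Then there is a unique array $M$ with core $c$, with $P(M_j)=P_j$ for all $j$, and with $Q(M)=Q$. Moreover:
\begin{enumerate}
\item[(a)] $P(M)=:\Psi(c;P_1,\dots,P_n)$ does not depend on $Q$, and $Q(M_j)=:\Phi_j(c;Q)$ does not depend on $P_1,\dots,P_n$. Both maps are piecewise linear.
\item[(b)] An operator applied to $P_j$ acts as the same operator on $\Psi$. An operator applied to $Q$ acts as the same operator on one of the $\Phi_j$, and fixes the others.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N_j$ be the array with $P(N_j)=P_j$ and with $Q(N_j)$ the $j$th block of $c$. The array $N$ with blocks $N_j$ is obtained from $c$ by operators inside the $X_j$. So it is a tableau on $X$ of shape $\lambda$.

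The $Y$-operators do not change $P(M_j)$ or the core. Hence the conditions on $M$ say exactly that $P(M)=N$ and $Q(M)=Q$. This proves existence and uniqueness, and shows that $\Psi=N$.

Any two choices of the $P_j$ are connected by operators inside the $X_j$, and these do not change $Q(M_j)$. The remaining statements follow from Theorem~\ref{thm:rsk} and the action of the $Y$-operators on blocks.
\end{proof}

\subsection{The cone}
Finitely supported arrays on $W_\sigma\times W_{\bar\sigma}$ have tableaux, computed in any sufficiently large finite alphabets. The first half-edge of a ray splits $W_\sigma$ into intervals, one for each $h\in\sigma$. For an edge $\{h,h'\}$, the interval of $h$ is identified with $W_{\overline{h'}}$.

\begin{definition}
Let $\cone$ be the set of tuples $c=(c_\sigma)$, indexed by the sides, with the following properties.
\begin{enumerate}
\item $c_\sigma$ is a nonnegative real array with $\min(\rho_\sigma,\rho_{\bar\sigma})$ columns. It has a block of $k$ rows for each $h\in\sigma$ that is not a stop, and a block of one row for each stop. It satisfies the tightness conditions of a core.
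\item Write $\lambda_\sigma$ for the column sums of $c_\sigma$, and $\mu_h$ for the row sums of the block of $h$. Then $\lambda_\sigma=\lambda_{\bar\sigma}$ for all sides, and $\mu_h=\mu_{h'}$ for all edges.
\end{enumerate}
\end{definition}

By \eqref{eq:tight}, $\cone$ is a pointed rational polyhedral cone.

Let $T$ be a finite $k$-noncrossing set of routes, and let $a\in\RR_{\ge0}^T$. Give each point of $t\in T$ the weight $a_t$. This defines an array at each node. Let $c_\sigma$ be its core with respect to the blocks at $\sigma$. For an edge $\{h,h'\}$, the blocks of $h$ and $h'$ are transposes of each other, so they have the same shape. Together with Theorem~\ref{thm:rsk}(c), this shows that $c\in\cone$. We obtain a piecewise linear map
\[
\Theta\colon\RR^T_{\ge0}\to\cone,\qquad a\mapsto c,
\]
and these maps are compatible with inclusions of the sets $T$.

\begin{proposition}\label{prop:inverse}
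There are piecewise linear functions $m_t\colon\cone\to\RR_{\ge0}$, one for each route $t$, with the following properties.
\begin{enumerate}
\item[(a)] $m_t(\Theta(a))=a_t$, where $a_t=0$ for $t\notin T$.
\item[(b)] For each lattice point $c\in\cone$ there is a finite $k$-noncrossing set $F(c)$ of routes and bands, whose routes are those with $m_t(c)>0$. If $F(c)$ contains no band, then $c=\Theta\bigl((m_t(c))_t\bigr)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a lattice point $c$. A \emph{state} is a tuple $\bP=(P_\sigma)$, where $P_\sigma$ is a tableau on $W_\sigma$ of shape $\lambda_\sigma$. States exist because $\lambda_\sigma$ has at most $|W_\sigma|$ parts.

Given a state, we define a tableau $P_h$ of shape $\mu_h$ for each half-edge $h$. For a stop there is only one choice. For an edge $\{h,h'\}$ with $h'\in\tau$, put
\[
P_h=\Phi_{h'}(c_\tau;P_{\bar\tau}).
\]
This is a tableau on $W_{\bar\tau}$, which is the interval of $h$. Now define a new state $G\bP$ by
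\[
(G\bP)_\sigma=\Psi\bigl(c_\sigma;(P_h)_{h\in\sigma}\bigr).
\]
By Lemma~\ref{lem:core}, we have:
\begin{itemize}
\item[$(\dagger)$] The array with tableaux $(G\bP)_\sigma$ and $P_{\bar\sigma}$ has core $c_\sigma$. If $h\in\sigma$ belongs to an edge $\{h,h'\}$, then the block of $h$ has tableaux $P_h$ and $P_{h'}$.
\end{itemize}

An \emph{$n$-cylinder} is a class of rays at one side that have the same first $n$ half-edges. A ray with at most $n$ half-edges forms an $n$-cylinder by itself. Cylinders are intervals.

We claim that for any two states $\bP$ and $\bP'$, the tableaux $(G^n\bP)_\sigma$ and $(G^n\bP')_\sigma$ are connected, in a suitable finite alphabet, by operators that move units inside $n$-cylinders. For $n=0$ this holds because the shapes agree. The inductive step is Lemma~\ref{lem:core}(b), since putting $h$ in front of an $n$-cylinder gives an $(n+1)$-cylinder.

Let $M^{p,q}$ be the array with tableaux $(G^p\bP)_\sigma$ and $(G^q\bP)_{\bar\sigma}$. By the claim and Theorem~\ref{thm:rsk}(a), the total weight of $M^{p,q}$ on a product of two $n$-cylinders is independent of $\bP$ and of $p,q\ge n$. These weights are nonnegative integers, and they are additive under refinement. They therefore define a finite multiset $M$ of points at each node, whose rays may be infinite.

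Apply $(\dagger)$ to the states $G^n\bP$ at both ends of an edge, and let $n$ grow. It follows that $M$ is invariant under shifts. Its support is finite, so it is the set of points of a finite set $F(c)$ of routes and bands. A chain of $k+1$ points in $M$ would be separated by $n$-cylinders for large $n$, and would give such a chain in $M^{n,n}$. This is impossible, because $\lambda_\sigma$ has at most $k$ parts. So $F(c)$ is $k$-noncrossing.

Let $m_t(c)$ be the multiplicity in $M$ of any point of $t$. It is an entry of $M^{n,n}$, for an $n$ that depends only on $t$. We may start from the state in which each $P_\sigma$ is the diagonal array with entries $\lambda_\sigma$, supported on a fixed set of rays. This shows that $m_t$ extends to a piecewise linear function on $\cone$.

If $F(c)$ contains no band, then $M^{n+1,n}=M$ for large $n$. By $(\dagger)$, the cores of $M$ are the $c_\sigma$. This proves (b).

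Finally, let $c=\Theta(a)$ with $a$ integral. The tableaux of the arrays defined by $a$ form a state, and this state is fixed by $G$, by Lemma~\ref{lem:core}(a). Starting from it, we see that $M$ consists of these arrays. This proves (a) for integral $a$. The general case follows by homogeneity and continuity.
\end{proof}

\section{Replacing a band by a route}\label{sec:bands}

The goal of this section is the following result.

\begin{theorem}\label{thm:band}
Let $T$ be a finite set of routes and $B$ a band such that $T\cup\{B\}$ is $k$-noncrossing. Then there are arbitrarily long routes $\delta$ such that $T\cup\{\delta\}$ is $k$-noncrossing.
\end{theorem}

\subsection{Levels}
Let $F$ be the finite set of all points of $T\cup\{B\}$. The \emph{level} $\ell(z)$ of an arbitrary point $z$ is one more than the largest size of a chain in $F$ strictly below $z$. The level is weakly increasing with respect to $\le$. Points of $F$ have level at most $k$. If $q\in F$ and $q<z$, then $\ell(q)<\ell(z)$. The level sets in $F$ are analogues of Viennot's shadow lines \cite{Vie}.

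The next lemma is a path-crossing inequality of the kind familiar from last passage percolation. At a given node we write the two rays of a point $z$ as $x(z)$ and $y(z)$, in either order.

\begin{lemma}\label{lem:monge}
Let $X'$ be an interval of $x$-rays, and let $\ell'$ be the level computed from the points of $F$ with $x$-ray in $X'$. Let $q,r$ be any points with $x$-rays in $X'$ such that $x(q)\le x(r)$ and $y(q)\ge y(r)$. Then
\[
\ell(q)+\ell'(r)\ge\ell'(q)+\ell(r).
\]
\end{lemma}

\begin{proof}
Choose chains $q=q_0>\dots>q_a$ and $r=r_0>\dots>r_b$ that realize $\ell'(q)$ and $\ell(r)$. Consider the pairs $(i,j)$ with $x(q_i)\le x(r_j)$ and $y(q_i)\ge y(r_j)$. The pair $(0,0)$ is one of them. Choose one with $i+j$ maximal. Then $x(r_0),\dots,x(r_j)$ lie in $X'$.

If $j<b$, then $y(r_{j+1})<y(q_i)$, and maximality gives $x(r_{j+1})<x(q_i)$. So $r_{j+1}<q_i$. In the same way, $q_{i+1}<r_j$ if $i<a$. Exchanging the tails gives chains
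\[
q_0>\dots>q_i>r_{j+1}>\dots>r_b
\qquad\text{and}\qquad
r_0>\dots>r_j>q_{i+1}>\dots>q_a ,
\]
and the second one has all its $x$-rays in $X'$. The inequality follows.
\end{proof}

A point $q\in F$ is a \emph{$d$-witness} for $z$ if $q\le z$, $q_d=z_d$ and $\ell(q)=\ell(z)$.

\begin{lemma}\label{lem:witness}
Suppose that $z_d$ is not a stop.
\begin{enumerate}
\item[(a)] If $q$ is a $d$-witness for $z$, then this remains true after shifting both points in direction $d$.
\item[(b)] If $z_d$ is the highest ray, then this remains true after shifting in direction $d$, and the level does not increase.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\ell'$ be the level computed from the points of $F$ that use the edge of the shift. It is the same at both ends of the edge.

At the first node, these points are described by an interval of rays at the side $d$. Lemma~\ref{lem:monge} gives $\ell(z)+\ell'(q)\ge\ell'(z)+\ell(q)$. Hence $\ell'(q)\ge\ell'(z)$.

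At the second node, they are described by an interval of rays at the other side. For the shifted points, Lemma~\ref{lem:monge} gives $\ell(q)+\ell'(z)\ge\ell'(q)+\ell(z)$. Hence $\ell(q)\ge\ell(z)$. Equality holds because $q\le z$.

(b) By (F2), the shift enters the second node through a lowest half-edge. So every point strictly below the shift of $z$ is the shift of a point strictly below $z$.
\end{proof}

\subsection{Construction of the route}
Choose a point of $B$. Let $v$ be its node and $b$ its level. Let $L$ be the set of points of $F$ at $v$ of level $b$. No two of them are related by $<$. So we can list $L$ with $x$ weakly increasing and $y$ weakly decreasing.

Let $p_1,\dots,p_m$ be a maximal run of consecutive points of $B$ in this list, and write $p_i=(x_i,y_i)$. If $p_1$ has a predecessor in $L$, let $y_0$ be its $y$-ray. Otherwise let $y_0$ be the highest $y$-ray. Define $x_{m+1}$ symmetrically, using the successor of $p_m$. The predecessor and the successor belong to $T$, so $y_0$ and $x_{m+1}$ are finite. Thus
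\[
y_0>y_1>\dots>y_m,\qquad x_1<\dots<x_m<x_{m+1}.
\]
If $p_1$ has a predecessor, then its $x$-ray is strictly lower than $x_1$, and symmetrically for the successor of $p_m$.

Define the \emph{corners} $z_i=(x_{i+1},y_i)$ for $0\le i\le m$. No point of $L$ is strictly below $z_i$. Hence neither is any point of $F$ of higher level. Since $z_i\ge p_i$ or $z_i\ge p_{i+1}$, it follows that $\ell(z_i)=b$.

So in each direction, $z_i$ has a witness in $L$ or has the highest ray. Let $Z_i$ be the leaf through $z_i$. By Lemma~\ref{lem:witness}, every point of $Z_i$ has level at most $k$, and has a witness or a highest ray in the direction pointing away from $z_i$.

Let $\mathcal R$ be the finite set consisting of the rays of the points of $F$ and the highest rays. It is closed under deleting the first half-edge. Choose $K$ such that distinct rays in $\mathcal R$ differ within their first $K$ half-edges, and the finite ones have fewer than $K$ half-edges. Let $D>2K$ be any multiple of the period of $B$.

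Let $\Sigma_i$ be the closed walk that starts at $p_i$ in the $y$-direction and follows $B$ for $D$ steps. Define $\delta$ to be the route that arrives at $v$ along the reverse of $x_{m+1}$, then follows
\[
\Sigma_m,\ \Sigma_{m-1},\ \dots,\ \Sigma_1,
\]
and leaves along $y_0$. We call the $\Sigma_i$ the \emph{stretches} of $\delta$. The stretch $\Sigma_i$ runs from a point $J_i$ of $\delta$ to a point $J_{i-1}$, and we call $J_m,\dots,J_0$ the \emph{junctions}.

We have $y(J_0)=y_0$. If $y(J_{i-1})\ge y_{i-1}$, then $y(J_{i-1})>y_i$, and putting $\Sigma_i$ in front gives $y(J_i)>y_i$. Arguing in the same way for $x$, we obtain $J_i\ge z_i$ for all $i$.

For a point $z$ of $\delta$, choose a nearest junction $J_i$. Let $z^\flat$ be the point of $Z_i$ whose displacement from $z_i$ equals that of $z$ from $J_i$. Then $z^\flat\le z$. We associate a point $\tilde z\in F$ to $z$ as follows.
\begin{itemize}
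\item If $z$ lies in a stretch, then it \emph{lies over} the point $\tilde z$ of $B$ at the same position of that stretch. This point is a witness for $z^\flat$. A junction may be regarded as lying in either adjacent stretch.
\item If $z$ lies in no stretch, then either $z$ has a highest ray, or $z^\flat$ has a witness $\tilde z$ that belongs to $T$.
\end{itemize}
For a point $z$ of $T$, put $\tilde z=z^\flat=z$. Whenever $\tilde z$ is defined, we have
\begin{equation}\label{eq:tilde}
\tilde z\le z^\flat\le z,\qquad \ell(\tilde z)=\ell(z^\flat).
\end{equation}

\begin{lemma}\label{lem:round}
Let $z$ be a point of $\delta$ and $d$ a side. Suppose that $z^\flat_d\le\xi<z_d$ for some $\xi\in\mathcal R$. Then the junction used to define $z^\flat$ is followed, in direction $d$, by a stretch $\Sigma$. Moreover, $\xi=z_d^\flat$ is a ray of $B$, and it agrees with $z_d$ up to the far end of $\Sigma$.
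\end{lemma}

\begin{proof}
If no stretch followed the junction, then $z_d^\flat=z_d$. So $\Sigma$ exists. The rays $z^\flat_d$ and $z_d$ agree up to the far end of $\Sigma$, and hence so does $\xi$. At least $D/2>K$ of these common steps lie in $\Sigma$.

From the first of those steps on, $z_d^\flat$ is a ray of $B$ and $\xi$ is a ray in $\mathcal R$. They agree for $K$ steps, so they coincide. Thus $\xi=z^\flat_d$. This ray is infinite and lies in $\mathcal R$, so it is a ray of $B$.
\end{proof}

\subsection{The route is compatible}

\begin{lemma}\label{lem:parallel}
Two points of $\delta$ that lie over the same point of $B$ are not related by $<$.
\end{lemma}

\begin{proof}
For a point $z$ in a stretch, let $u_d(z)$ be the number of steps from $z$ to the end of that stretch in direction $d$. Then $u_d(z)+u_{\bar d}(z)=D$.

Let $w$ and $z$ lie over the same point. If $u_d(w)=u_d(z)$, then their stretches end over the same $p_i$ and on the same side, so $w=z$. It is therefore enough to prove the following implication, and to apply it in both directions:
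\begin{equation}\label{eq:claim}
u_d(w)<u_d(z)\quad\Longrightarrow\quad w_d\ge z_d .
\end{equation}
We use induction on the length of $w_d$.

Shift both points by $u_d(w)$ steps. They now lie over some $p_i$ at the node $v$, and $j:=u_d(z)>0$. By the symmetry of the construction, we may assume that $d$ is the $y$-direction. Then $w=J_{i-1}$, so $y(w)\ge y_{i-1}$. Suppose that $y(z)>y(w)$.

Then $y_{i-1}$ is not the highest ray. So there is a point $q\in L$ with $y(q)=y_{i-1}$ and $x(q)<x_i$. By \eqref{eq:tilde}, we have $z^\flat\ge p_i$ and $\ell(z^\flat)=b$. Hence $q$ is not strictly below $z^\flat$, which forces $y(z^\flat)\le y_{i-1}$. By Lemma~\ref{lem:round}, $y(z^\flat)=y_{i-1}$ is a ray of $B$. In particular $i\ge2$.

Since $y_{i-1}\ne y_i$, the stretch $\Sigma$ of Lemma~\ref{lem:round} is not the one in which $z$ lies. So it begins $j\le D/2$ steps ahead of $z$. Both $w$ and $z$ follow $y_{i-1}$ during these $j$ steps. Afterwards $w$ lies in $\Sigma_{i-1}$ and $z$ lies in $\Sigma$, both over the $j$th shift of $p_{i-1}$, and
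\[
u_d(w)=D-j<D=u_d(z).
\]
The induction hypothesis gives $w_d\ge z_d$, a contradiction. This proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
The route $\delta$ has length at least $D$, which can be arbitrarily large. For every point $z$ of $T\cup\{\delta\}$ we have $1\le\ell(z^\flat)\le k$. So it suffices to show that $w<z$ implies $\ell(w^\flat)<\ell(z^\flat)$.

Let $w<z$. Then $w$ has no highest ray, so $\tilde w$ is defined. If $\tilde w<z^\flat$, we are done by \eqref{eq:tilde}. This covers the case where $z$ belongs to $T$. Otherwise $z$ is a point of $\delta$, and for some side $d$ we have
\[
z^\flat_d\le\tilde w_d\le w_d<z_d .
\]
We show that this is impossible.

By Lemma~\ref{lem:round}, $\tilde w_d=z^\flat_d$ is a ray of $B$, and all four rays agree up to the far end of a stretch $\Sigma$. In particular, $w$ lies in a stretch $\Sigma'$, over the point $\tilde w$ of $B$. If $z$ lies in $\Sigma$, then it also lies over $\tilde w$, which contradicts Lemma~\ref{lem:parallel}.

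Otherwise $\Sigma$ begins $j>0$ steps ahead of $z$, and $w_d$ agrees with $\tilde w_d$ for $j+D$ steps. At the end of $\Sigma'$, the ray of $w$ starts to follow a ray in $\mathcal R$ that differs from the ray of $\tilde w$. So the two rays separate within $K$ further steps. Consequently, $w$ is still in $\Sigma'$ after $j$ shifts. After these shifts, $w$ and $z$ lie over the same point of $B$, and still $w<z$. This again contradicts Lemma~\ref{lem:parallel}.
\end{proof}

\section{Maximal $k$-almost rigid modules}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
(a) Let $T$ be a finite $k$-noncrossing set of routes. By Proposition~\ref{prop:inverse}(a), the piecewise linear map $\Theta\colon\RR_{\ge0}^T\to\cone$ is injective. Hence $|T|\le\dim\cone$. In particular, every $k$-noncrossing set of routes is finite and lies in a maximal one.

Now let $T$ be maximal, and put
\[
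U=\{c\in\cone: m_t(c)>0\text{ for all }t\in T\}.
\]
This set is open in $\cone$, and it contains $\Theta(1,\dots,1)$. Let $c\in U$ be a lattice point. Then $F(c)$ is $k$-noncrossing and contains $T$. It contains no band, by Theorem~\ref{thm:band} and the maximality of $T$. Maximality also excludes further routes, so $F(c)=T$.

By Proposition~\ref{prop:inverse}(b), $c$ lies in $\Theta(\RR_{\ge0}^T)$. By homogeneity, so does every rational point of $U$. The set $\Theta(\RR_{\ge0}^T)$ is a finite union of closed cones of dimension at most $|T|$, and it now contains $U$. Since $\cone$ is convex, $U$ has dimension $\dim\cone$. Therefore $|T|=\dim\cone$.

Applying this to the maximal set $T_0$ of Proposition~\ref{prop:low} gives $\dim\cone=r$.

(b) Suppose that $|T|=r-1$ and that $T\cup\{t_i\}$ is maximal for three distinct routes $t_1,t_2,t_3$. Glue the three half-spaces $\RR^T_{>0}\times\RR_{\ge0}t_i$ along $\RR_{>0}^T$. By Proposition~\ref{prop:inverse}(a), $\Theta$ maps this union continuously and injectively into the linear span of $\cone$, which is $\RR^r$.

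The first two half-spaces together form an $r$-dimensional manifold. By invariance of domain, its image is open. So this image contains the images of some interior points of the third half-space. This contradicts injectivity.

(c) The maps $\Theta$ define a piecewise linear injection from the finite fan of $k$-noncrossing sets into $\cone$. Its image is closed. It contains all rational points by Proposition~\ref{prop:inverse}(b). So $\Theta$ is a piecewise linear homeomorphism onto a pointed convex cone of dimension $r$. The link of the apex of such a cone is a ball of dimension $r-1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Apply Theorem~\ref{thm:graph} to $\Gamma(A)$ and use Proposition~\ref{prop:dictionary}. If $A$ is representation-finite, then it has finitely many strings, and so $\Gamma(A)$ has no bands. Any two facets of a piecewise linear ball are connected through faces of codimension one, and these steps are the mutations.
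\end{proof}

\section{Higher extensions}\label{sec:ext}

An \emph{antipath} of length $i\ge1$ is a path $\alpha_1\cdots\alpha_i$ in $Q$ with $\alpha_j\alpha_{j+1}\in I$ for all $j$. Since $A$ is quadratic monomial, the antipaths of length $i$ index a basis of $\Ext^i(S,S)$ \cite{GZ}. An antipath starts on the side where $\alpha_1$ starts, and ends on the side where $\alpha_i$ ends. Since $A$ is gentle, each side is the start of at most one antipath of length $i$, and the end of at most one. We denote the corresponding half-edges by $\mathrm{out}_i$ and $\mathrm{in}_i$.

\begin{definition}
Let $\Gamma_m(A)$ be the framed graph with the nodes and sides of $\Gamma(A)$, with one stop on each side, and with one edge for each antipath of length at most $m$. Each side is ordered by
\[
\mathrm{out}_1<\dots<\mathrm{out}_m<\text{stop}<\mathrm{in}_m<\dots<\mathrm{in}_1 ,
\]
omitting what is absent. An \emph{$m$-string} of $A$ is a route of $\Gamma_m(A)$. A set of $m$-strings is \emph{noncrossing} if it is $1$-noncrossing.
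\end{definition}

Thus $\Gamma_1(A)=\Gamma(A)$, and the maximal noncrossing sets of $1$-strings are the maximal almost rigid modules.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $\mathrm{out}_i$ exists on some side, then so does $\mathrm{out}_1$. The same holds for $\mathrm{in}_i$. So the lowest and highest half-edges of $\Gamma_m(A)$ are those of $\Gamma(A)$, and (F1) and (F2) hold.

There are $|Q_0|$ nodes, $2|Q_0|$ stops and $\sum_{i=1}^m\dim\Ext^i(S,S)$ edges. For $k=1$ all $\rho_\sigma$ equal $1$. Hence
\[
r_1(\Gamma_m(A))=|Q_0|+\sum_{i=1}^m\dim\Ext^i(S,S)=\sum_{i=0}^m\dim\Ext^i(S,S),
\]
and Theorem~\ref{thm:graph}(a) applies.
\end{proof}

Theorem~\ref{thm:graph} also gives mutation of these sets, and a version for every $k$.

\begin{remark}
We explain the meaning of $m$-strings; this is not used in the proofs. In the tiled surface of \cite{BCGS}, the arrows at consecutive angles of a tile form an antipath. So $m$-strings are the arcs whose interior segments each pass at most $m$ angles. The permissible arcs are the case $m=1$. By \cite{OPS,Cha}, arbitrary arcs represent the string complexes in $D^b(\operatorname{mod}A)$ up to shift. A segment passing $i$ angles glues two shifted simple modules along a class in $\Ext^i$. A set of $m$-strings is noncrossing if no two strands cross while running through a common arc of the tiling. Crossings confined to a single tile are allowed.
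\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Polygons and annuli}
Let $A$ be hereditary of type $\mathbb A_n$, or of type $\widetilde{\mathbb A}$ with $n$ vertices. The surface of \cite{BCGS} is then a disc with $n+1$ endpoints for arcs, or an annulus with $n$ such points. All arcs, including the boundary segments, are permissible. Crossings correspond to overlaps \cite[Section 4.4]{BCGS}.

In the universal cover, strings are intervals on a line. Pairwise crossing strings overlap pairwise. So they share a vertex, and there their points form a chain. Conversely, the points of a chain give pairwise crossing lifts. Hence the maximal $k$-almost rigid modules are the $k$-triangulations, that is, the maximal sets of arcs without $k+1$ pairwise crossing lifts.

In type $\mathbb A_n$, the two numbers $w_\sigma$ at the vertex $i$ are $i$ and $n+1-i$. For $n\ge2k$, formula \eqref{eq:rkA} gives
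\[
r_k(A)=k\bigl(2(n+1)-2k-1\bigr),
\]
in agreement with \cite{Nak,DKM}.

In type $\widetilde{\mathbb A}$, all $w_\sigma$ are infinite and $|Q_1|=|Q_0|$. So every $k$-triangulation of an annulus with $n$ marked points, at least one on each boundary component, has exactly $2kn$ arcs.

\subsection{The Orpheus algebra}
Let $Q$ be the quiver $1\rightleftarrows2\rightleftarrows3\rightleftarrows4$, and let $I$ be generated by all cycles of length two, as in \cite[Section 7.2]{BCGS}. The numbers $w_\sigma$ are $1,3,7,15$ on the left sides and $15,7,3,1$ on the right sides. Formula \eqref{eq:rkA} gives
\[
r_1(A)=10,\qquad r_2(A)=18,\qquad r_3(A)=26.
\]
The algebra has $26$ indecomposable modules, so their sum is the only maximal $3$-almost rigid module. The maximal $2$-almost rigid modules are the facets of a ball of dimension $17$.

\subsection{A torus}
Let $Q$ have arrows $a_1,b_1\colon1\to2$ and $a_2,b_2\colon2\to3$, and let $I=\langle a_1a_2,b_1b_2\rangle$. The surface is a torus with one boundary component. The algebra has infinitely many bands, and all $w_\sigma$ are infinite. By Theorem~\ref{thm:A}, every maximal $k$-almost rigid module has $k^2+6k$ summands. There are two antipaths of length two, so every maximal noncrossing set of $2$-strings has $3+4+2=9$ elements.

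\end{document}
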